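\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}

\title[Two-Cluster Asymptotics without Binding of the Ion]{Asymptotics of Coulomb Ground States in a Two-Cluster Region without Binding of the Ion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of the positive ground state $\psi$ of a Coulomb system, with clamped or moving nuclei, when a single particle escapes to a large distance $r$. The remaining ion is not assumed to be bound.
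The conditional wave function $\psi/\sqrt\rho$ converges in $L^2$ if and only if the ion has a ground state; no spectral gap is needed.
In general, the density satisfies $\ln\rho=-2\kappa r-3(\pi^2\Lambda^2r/\kappa)^{1/3}+o(r^{1/3})$, where $\kappa^2/2$ is the ionization energy and $\Lambda$ is the least Coulomb energy of the fragments of the ion at unit moment of inertia.
If $\Lambda>0$, the fragments concentrate on minimal central configurations with size of order $r^{2/3}$, and the effective potential of the density decays like $r^{-2/3}$ instead of $r^{-1}$.
This happens, for instance, in the hydrogen molecular ion with its physical masses.
\end{abstract}
\maketitle

\section{Introduction}

We consider particles $0,1,\dots,N$ in $\R^3$, $N\ge2$, with masses $m_i$, charges $e_i$, and interactions $V_{ij}(x)=e_ie_j/|x|$. Either all masses are finite, or the nuclei are \emph{clamped}. In the second case particles $1,\dots,N$ are electrons ($m_i=1$, $e_i=-1$), and particle $0$ is a rigid frame of nuclei:
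\[
m_0=\infty,\qquad x_0=0,\qquad V_{0j}(x)=-\sum_k\frac{z_k}{|x-R_k|},\qquad e_0=Z:=\sum_kz_k .
\]
For a nonempty set $S$ of particles, let $M_S$ and $e_S$ be its total mass and charge. Let $\X_S$ be the space of configurations $X=(x_i)_{i\in S}$ with center of mass at the origin; if $S$ contains the frame, this means $x_0=0$. We use the Euclidean norm $|X|^2=\sum m_i|x_i|^2$, the frame being omitted, and define on $L^2(\X_S)$
\[
H_S:=-\frac12\Delta+\sum_{i,j\in S,\ i<j}V_{ij}(x_j-x_i),\qquad E_S:=\inf\mathrm{spec}(H_S).
\]
No statistics is imposed. We call $S$ \emph{bound} if $E_S$ is an eigenvalue, isolated or not. A single particle is bound and has energy $0$.

We write $H_N,E_N$ for the whole system, and $H_{N-1},E_{N-1},\X$ for the \emph{ion} $\{0,\dots,N-1\}$. Let $y$ be the position of particle $N$ relative to the center of mass of the ion, and let $r=|y|$. The unit of mass is chosen so that the reduced mass of particle $N$ and the ion is $1$. The full configuration space is then the orthogonal product $\X\times\R^3$, with points $z=(X,y)$. Set
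\[
\epsilon_N:=E_{N-1}-E_N,\qquad \kappa:=\sqrt{2\epsilon_N},\qquad Q:=e_N\sum_{i<N}e_i,\qquad \beta:=-1-\frac Q\kappa .
\]
Our standing assumption is that $\epsilon_N>0$ and that, for $\{N\}\subsetneq S\subsetneq\{0,\dots,N\}$,
\begin{equation}\label{eq.escape}
E_S+E_{S^c}-E_N>\tau_S\,\epsilon_N,\qquad \tau_S:=\frac{M_S^{-1}-M^{-1}}{m_N^{-1}-M^{-1}},
\end{equation}
where $M$ is the total mass. This says that particle $N$ tunnels out more easily alone than together with other particles. \emph{For clamped nuclei \eqref{eq.escape} follows from $\epsilon_N>0$}, since $E_S+E_{S^c}\ge E_{N-1}$ and $\tau_S<1$. By the HVZ theorem, $E_N$ is a discrete eigenvalue. Let $\psi>0$ be the normalized ground state, and let
\[
\rho(y):=\int_\X\psi(X,y)^2\,dX,\qquad \widetilde\rho(r):=\int_{\Sp}\rho(r\omega)\,d\omega .
\]
The effective potential $v$ is defined, for almost every $r$, by
\[
\Big(-\frac12\Delta+v(r)\Big)\sqrt{\widetilde\rho}=-\epsilon_N\sqrt{\widetilde\rho}.
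\]
For atoms and for systems with finite masses, $\rho$ is radial and $v$ is the potential of Levy, Perdew, and Sahni~\cite{LPS}, that is, the exact Kohn--Sham potential for a single orbital.

The standard description of the region $r\to\infty$ consists of the three statements
\begin{equation}\label{eq.standard}
\frac{\psi(\cdot,y)}{\sqrt{\rho(y)}}\to\phi,\qquad
\rho(y)\asymp r^{2\beta}e^{-2\kappa r},\qquad
v(r)=\frac Qr+o(r^{-1}),
\end{equation}
where $\phi$ is the ground state of the ion. They were derived formally in~\cite{KaDa,LPS,AvB}. The last one is the source of the $-1/r$ tail of the exchange-correlation potential in density functional theory.

Mathematically, the first statement was conjectured for helium by Ahlrichs et al.~\cite{AHOM}. It follows from the work of Lieb and Simon~\cite{LS} and of Combes, M.~Hoffmann-Ostenhof, and T.~Hoffmann-Ostenhof~\cite{CHO}, and Briet~\cite{Briet} treated bosonic atoms. Recently Goto~\cite{Goto1} obtained rates of convergence and a proof of the second statement for bosonic atoms. In~\cite{Goto2} she showed that $r^{-1}\ln\widetilde\rho$ and $(\ln\widetilde\rho)'$ converge for fermionic bound states.

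The proofs of \eqref{eq.standard} require $E_{N-1}$ to be an isolated eigenvalue, which for clamped nuclei means $E_{N-1}<E_{N-2}$. For atoms it is an open problem whether this is automatic. For molecules it is not: Di Marino, Lewin, and Nenna~\cite{DLN} found clamped nuclei that bind two or four electrons but not three. With moving nuclei the hypothesis already fails for $\mathrm H_2^+$, whose ion is a pair of protons. The present paper removes the hypothesis and finds what replaces \eqref{eq.standard}.

For a partition $a$ of $S$, put $E_a:=\sum_{I\in a}E_I$. Let $\X_a\subset\X_S$ consist of the configurations in which all particles of each $I\in a$ sit at one point $x_I$, and define there
\[
U_a(X):=\sum_{\{I,I'\}\subset a,\ e_Ie_{I'}\ne0}\frac{e_Ie_{I'}}{|x_I-x_{I'}|},
\]
the sum running over pairs of distinct clusters. We call $a$ a \emph{ground channel} if every $I\in a$ is bound and $E_a=E_S$. Ground channels exist, and all terms of $U_a$ are positive for them (Lemma~\ref{lem.channel}). If $S$ is bound, set $\Lambda_S:=0$. Otherwise define, for unit vectors $\omega\in\X_S$,
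\[
\U_S(\omega):=\min\{U_a(\omega)\colon a\text{ a ground channel},\ \omega\in\X_a\}\in[0,\infty],\qquad
\Lambda_S:=\min\U_S ,
\]
with $\min\emptyset=\infty$. The function $\U_S$ is lower semicontinuous. Moreover, $\Lambda_S>0$ exactly when every ground channel contains at least two charged clusters.

We drop the index $S$ for the ion, and write $\M$ for the set where $\U=\Lambda$. In the language of celestial mechanics, the points of $\M$ are minimal central configurations of the fragments. Finally, let
\[
\gamma:=\frac32\Big(\frac{\pi^2\Lambda^2}{\kappa}\Big)^{1/3},\qquad
L(r):=2\Lambda^{1/3}\Big(\frac r{\pi\kappa}\Big)^{2/3}.
\]

Our main result reads as follows.

\begin{theorem}\label{thm.main}
Assume $\epsilon_N>0$ and \eqref{eq.escape}. Then the following hold as $r\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly in the direction of $y$,
\[
\ln\rho(y)=-2\kappa r-2\gamma r^{1/3}+o(r^{1/3}).
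\]
\item[(ii)] The effective potential satisfies
\[
v(r)=\frac12\Big(\frac{\pi\Lambda\kappa}{r}\Big)^{2/3}+o(r^{-2/3}).
\]
\item[(iii)] Suppose $\Lambda>0$, and let $\mu_r$ be the law of $X$ under $\psi^2$ conditioned on $|y|=r$. Then for every $\delta>0$
\[
\mu_r\{X\colon \mathrm{dist}(X/L(r),\M)>\delta\}\to0 .
\]
\end{enumerate}
\end{theorem}

Thus all three statements in \eqref{eq.standard} fail when $\Lambda>0$. Our second result identifies exactly when the factorization is valid.

\begin{theorem}\label{thm.iff}
Assume $\epsilon_N>0$ and \eqref{eq.escape}. Then $\psi(\cdot,y)/\sqrt{\rho(y)}$ converges in $L^2(\X)$ as $r\to\infty$ if and only if the ion is bound. In that case the limit is the positive normalized ground state $\phi$ of the ion, and $\rho(y)\asymp r^{2\beta}e^{-2\kappa r}$ for large $r$.
\end{theorem}

Here $E_{N-1}$ may lie at the bottom of the essential spectrum, and no decay of $\phi$ is assumed beyond $\phi\in L^2$. For three particles we can also resolve the error term in Theorem~\ref{thm.main}(i).

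\begin{theorem}\label{thm.three}
Let $N=2$, let all masses be finite, and let $e_0e_1>0$. Assume $\epsilon_N>0$ and \eqref{eq.escape}. Then there is $C_*\in(0,\infty)$ such that
\[
\rho(y)=(C_*+o(1))\,r^{2\beta-5/6}\exp\big(-2\kappa r-2\gamma r^{1/3}\big).
\]
\end{theorem}

\begin{corollary}\label{cor.examples}
The standing assumption holds, and $\Lambda>0$, in the following cases.
\begin{enumerate}
\item[(a)] The molecule $\mathrm H_2^+$, with the electron as particle $2$ and proton mass $m_p\ge20m_2$. Here
\[
\rho(y)=(C_*+o(1))\,r^{4/\kappa-17/6}\exp\Big(-2\kappa r-3\Big(\frac{\pi^2m_p\,r}{2\kappa}\Big)^{1/3}\Big).
\]
\item[(b)] The six clamped nuclei of~\cite{DLN} with $N=4$. Here $\Lambda=2-Z$.
\item[(c)] Any number $N\ge2$ of particles of charge $1$ and equal mass $m_0$, together with one particle of charge $-q<-(N-1)$, provided $m_0/m_N$ is large. Here $\M$ is the set of minimal central configurations of $N$ equal masses in $\R^3$.
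\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor.examples}]
In (a) and (c) we use coordinates relative to particle $N$, and put $m'=m_0m_N/(m_0+m_N)$.

(a) Chandrasekhar's trial function~\cite{Chandra} depends only on the two electron--proton distances. As observed by Hill~\cite{Hill}, the mixed kinetic term then has zero expectation, so $E_N\le-0.513\,m'$. We have $E_{N-1}=0$, while $E_S+E_{S^c}=-m'/2$ and $\tau_S=m_2/(2m_p+2m_2)\le1/42$. Since $1-0.5/0.513>1/42$, condition \eqref{eq.escape} holds. Theorem~\ref{thm.three} applies with $Q=-2$ and $\Lambda^2=m_p/2$.

(b) By~\cite[Thm.~5]{DLN}, which is valid also for bosons as noted there, these nuclei have $Z<2$ and $E_4<E_3=E_2<E_1$, and $H_3$ has no ground state. Every ground channel of the ion therefore consists of one electron and a core of charge $Z-2$.

(c) Let $\mathcal E_j$ be the ground state energy of particle $N$ with $j$ of the others. Multiplying a trial function by a radial hydrogenic orbital and using Newton's theorem gives $\mathcal E_N\le\mathcal E_{N-1}-m'(q-N+1)^2/2$. Dropping the repulsion and the kinetic energy of the heavy particles gives $\epsilon_N=|\mathcal E_N|\le m_NN^2q^2/2$. Since $E_S+E_{S^c}\ge\mathcal E_{N-1}$ and $\tau_S=O(m_N/m_0)$, we obtain \eqref{eq.escape}. The only ground channel of the ion consists of single particles.
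\end{proof}

\begin{remark}
Formally, $\psi(\cdot,y)$ behaves like $e^{-\kappa r}e^{-t(H_{N-1}-E_{N-1})}f$ with $t=r/\kappa$ and $f$ localized. For two fragments, the exponent $1/3$ is then that of the Gamow peak in thermonuclear reaction rates. Related low-energy and subexponential estimates for one-body operators are due to Yafaev~\cite{Yafaev}, Nakamura~\cite{Nakamura}, and Wang~\cite{Wang}. For formal hyperspherical asymptotics of three-body nuclei with two charged constituents, see~\cite{Yar}. The anomalies of $v$ discussed in~\cite{GB} come from nodal planes and are of a different nature.
\end{remark}

\begin{remark}
For clamped nuclei the upper bound in Theorem~\ref{thm.main}(i) also holds with the Pauli principle; see Remark~\ref{rem.fermions}. Our lower bounds use positivity, and we make no claim about them for states with nodes. We do not treat $E_N=E_{N-1}$, and we do not decide whether an atom can have $E_N<E_{N-1}=E_{N-2}$.
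\end{remark}

We end the introduction by describing the proofs.

Theorem~\ref{thm.main} is proved in Section~\ref{sect.main}. The starting point is a Hardy-type inequality for the ion, with any constant below $\Lambda$. It is proved in Appendix~\ref{App} by induction over subsystems. Its use of the Coulomb barrier is in the spirit of the work on threshold bound states in~\cite{Gridnev,BFLS,HJL}.

The upper bound then follows from Agmon's method~\cite{Agmon}, with a weight built from the action of the radial Kepler problem. For the lower bound we follow the idea of Carmona and Simon~\cite{CS} of moving clusters along a classical path, in a deterministic form that needs no spectral gap. The path is a homothetic motion through a minimal central configuration; compare~\cite{MV} for such motions in celestial mechanics. Parts (ii) and (iii) come from an almost monotone Dirichlet quotient, as in the logarithmic convexity method of Agmon and Nirenberg~\cite{AN}. A different convexity argument for $\widetilde\rho$ is used in~\cite{Goto2}.

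Theorem~\ref{thm.iff} is proved in Section~\ref{sect.iff} with the differential inequalities of~\cite{HH,AHOM,CHO,Goto1}; a tail estimate takes the place of the spectral gap. Theorem~\ref{thm.three} is proved in Section~\ref{sect.three} by enclosing $\psi$ between solutions of two separable equations.

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

The letters $C,c$ denote positive constants independent of $X$ and $y$. We write $A:=H_{N-1}-E_{N-1}\ge0$ and $t:=r/\kappa$. The following known facts will be used.

\begin{enumerate}
\item The function $\psi$ is locally Lipschitz~\cite{Kato}. The potential is in the Kato class, so the Harnack inequality~\cite{AS} holds with uniform constants:
\begin{equation}\label{eq.Harnack}
|\ln\psi(z)-\ln\psi(z')|\le C(1+|z-z'|).
\end{equation}
In particular $\psi(X,y)\le C\sqrt{\rho(y)}$, and $\rho(y')\le C\rho(y)$ for $|y-y'|\le2$.

\item If $g$ is real and either bounded and Lipschitz, or compactly supported and in $H^1$, then
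\begin{equation}\label{eq.gs}
\langle g\psi,(H_N-E_N)g\psi\rangle=\frac12\int|\nabla g|^2\psi^2 .
\end{equation}
The same identity holds for the ground state of a bound cluster $I$. Applied to a cutoff at radius $\ell$, it yields normalized real functions $\phi_{I,\ell}$, supported in the ball of radius $\ell$, with
\begin{equation}\label{eq.cutoff}
\langle\phi_{I,\ell},H_I\phi_{I,\ell}\rangle=E_I+o(\ell^{-2})\qquad(\ell\to\infty).
\end{equation}

\item Agmon's theorem~\cite[Chs.~4, 5]{Agmon}; see also~\cite{CS}. For $z\ne0$ let $a(z)$ be the partition of $\{0,\dots,N\}$ into groups of coinciding particles. Let $d(z)$ be the distance from $0$ to $z$ in the metric $2(E_{a(z)}-E_N)|dz|^2$. Then $\psi\le C_\delta e^{-(1-\delta)d}$ for every $\delta>0$.
\end{enumerate}

The next lemma is proved in Appendix~\ref{App}.

\begin{lemma}\label{lem.Hardy}
Suppose $\Lambda_S>0$. Let $\theta$ be continuous on the unit sphere of $\X_S$, with $0<\theta<\U_S$. Then there is $b>0$ such that
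\[
H_S-E_S\ge\frac{\theta(X/|X|)}{|X|+b}.
\]
\end{lemma}

We first show that configurations with $|X|$ comparable to $r$ are negligible. This is the only place where \eqref{eq.escape} enters the estimates.

\begin{lemma}\label{lem.cone}
For every $\delta>0$ there are $C,c>0$ such that $\psi(X,y)\le Ce^{-\kappa r-c(r+|X|)}$ for $|X|\ge\delta r$.
\end{lemma}

\begin{proof}
We claim that for some $\eta\in(0,1]$, and every partition $a$ with at least two clusters,
\begin{equation}\label{eq.norm}
\kappa^2(|y|^2+\eta|X|^2)\le2(E_a-E_N)|z|^2\qquad\text{for }z=(X,y)\in\X_a .
\end{equation}
Let $S\in a$ be the cluster containing $N$. Then $E_a\ge E_S+E_{S^c}$, which settles the case $S=\{N\}$. Otherwise, the center of mass condition and the Cauchy--Schwarz inequality give $|x_N|^2\le(M_S^{-1}-M^{-1})|z|^2$ on $\X_a$. In our units $|x_N|^2=(m_N^{-1}-M^{-1})|y|^2$. Hence $|y|^2\le\tau_S|z|^2$, and \eqref{eq.escape} gives \eqref{eq.norm} for small $\eta$.

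An absolutely continuous path $z(s)$ satisfies $z'(s)\in\X_{a(z(s))}$ almost everywhere. Integrating \eqref{eq.norm} along paths, we get $d(z)\ge\kappa(r^2+\eta|X|^2)^{1/2}$. Agmon's theorem completes the proof.
\end{proof}

The following lemma turns subsolutions of a self-similar Hamilton--Jacobi equation into upper bounds.

\begin{lemma}\label{lem.weight}
Suppose $A\ge\theta/(|X|+b)$ with constants $\theta\ge0$ and $b>0$. Let $f$ be Lipschitz and piecewise $C^1$ on $[0,\infty)$, and suppose that for some $c_0>0$
\begin{equation}\label{eq.HJ}
\frac13f(\xi)-\frac23\xi f'(\xi)+\frac12f'(\xi)^2\le\frac\theta\xi-c_0 .
\end{equation}
Then, for large $r$ and all $X$,
\[
\psi(X,y)\le Cr^{1/3}\exp\big(-\kappa r-t^{1/3}f(|X|t^{-2/3})\big).
\]
\end{lemma}

\begin{proof}
Put $\xi=(|X|+b)t^{-2/3}$, $F=t^{1/3}f(\xi)$, and $\Phi=\kappa r+F$. By \eqref{eq.HJ},
\begin{align*}
\frac12|\nabla\Phi|^2&=\epsilon_N+\partial_tF+\frac12|\nabla_XF|^2+\frac{(\partial_tF)^2}{2\kappa^2}\\
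&\le\epsilon_N+\frac\theta{|X|+b}-c_0t^{-2/3}+Ct^{-4/3}(1+\xi^2).
\end{align*}
Let $\Omega=\{|X|\le2\delta r,\ r\ge r_0\}$. If $\delta$ is small and $r_0$ is large, the last term is at most $c_0t^{-2/3}/2$ on $\Omega$. For functions supported in $\Omega$ we also have
\[
H_N-E_N\ge\epsilon_N+\frac\theta{|X|+b}-\frac Cr .
\]

Take a Lipschitz cutoff $\chi$ supported in $\Omega$ and equal to $1$ on $\{|X|\le\delta r,\ r\ge2r_0\}$. Apply \eqref{eq.gs} to $g=\chi e^{\min(\Phi,n)}$ and let $n\to\infty$. For large $r_0$ this gives
\[
\int r^{-2/3}\chi^2e^{2\Phi}\psi^2\le C\int_{\mathrm{supp}\,\nabla\chi}e^{2\Phi}\psi^2 .
\]
The right-hand side is finite by Lemma~\ref{lem.cone}, since $|F|\le C(r^{1/3}+|X|r^{-1/3})$.

As $\nabla\Phi$ is bounded on $\Omega$, \eqref{eq.Harnack} now gives $\psi\le Cr^{1/3}e^{-\Phi}$ for $|X|\le\delta r/2$ and large $r$. For $|X|\ge\delta r/2$ the same bound follows from Lemma~\ref{lem.cone}. Removing $b$ changes $F$ only by $O(t^{-1/3})$.
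\end{proof}

The choice $\theta=0$ and $f(\xi)=p\xi-2p^2$ is admissible for every $p>0$. It gives
\begin{equation}\label{eq.linear}
\psi(X,y)\le C_pr^{1/3}\exp\big(-\kappa r+2p^2t^{1/3}-p|X|t^{-1/3}\big).
\end{equation}
Consequently, for every $p>0$ there is $K_p\ge1$ such that, for large $r$,
\begin{equation}\label{eq.tail}
\psi(X,y)\le\exp\big(-\kappa r-p|X|r^{-1/3}\big)\qquad\text{if }|X|\ge K_pr^{2/3}.
\end{equation}
When $\Lambda>0$ we need the optimal profile.

\begin{lemma}\label{lem.profile}
Let $\Lambda>0$. There is a Lipschitz, piecewise $C^1$ function $f_\Lambda$ satisfying \eqref{eq.HJ} with $\theta=\Lambda$ and $c_0=0$. It grows linearly at infinity, and it attains its minimum $\frac32(\pi\Lambda)^{2/3}$ only at $\xi_*=2(\Lambda/\pi^2)^{1/3}$.
\end{lemma}

\begin{proof}
Write $f_\Lambda(\xi)=(\Lambda/\xi_*)\,g(\xi/\xi_*)$. We need a function $g$, with its only minimum at $g(1)=3$, such that
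\begin{equation}\label{eq.HJg}
\frac13g-\frac23sg'+\frac{\pi^2}{16}g'^2\le\frac1s .
\end{equation}
Let $s_0=(3\pi/4)^{2/3}$ and $G(s,k)=\frac4\pi\int_0^s(\sigma^{-1}-k)^{1/2}d\sigma$. Define the continuous function
\[
g(s):=\begin{cases}
3+\frac34(s-1)^2&(0\le s\le1),\\
\max_{0\le k\le1/s}\{k+G(s,k)\}&(1\le s\le s_0),\\
3/s_0+3s/s_0^2&(s\ge s_0).
\end{cases}
\]

For $s<1$ the left-hand side of \eqref{eq.HJg} is $2-s+(9\pi^2/64-3/4)(s-1)^2$. This is at most $2-s+(s-1)^2/s=1/s$. For $s>s_0$ it is $2/s_0-s/s_0^2\le1/s$.

Let $1<s<s_0$. The function $k+G(s,k)$ is strictly concave in $k$. Its derivative is $1-(s/s_0)^{3/2}>0$ at $k=0$ and $1-s^{3/2}<0$ at $k=1/s$. Thus $\partial_kG=-1$ at the maximizer, and $g'=\frac4\pi(s^{-1}-k)^{1/2}\in(0,4/\pi]$. The scaling relation $G(cs,k/c)=\sqrt c\,G(s,k)$ gives $G=2s\partial_sG-2k\partial_kG$, that is, $g=3k+2sg'$. Hence \eqref{eq.HJg} holds with equality.
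\end{proof}

By Lemma~\ref{lem.Hardy} we may apply Lemma~\ref{lem.weight} with $\theta=(1-\delta)\Lambda$ and $f=(1-\delta)f_\Lambda-\delta$, for any $0<\delta<1$. Note that $t^{1/3}\min f_\Lambda=\gamma r^{1/3}$ and $\xi_*t^{2/3}=L(r)$. Integrating over $X$ and letting $\delta\to0$, we obtain
\begin{equation}\label{eq.upper}
\ln\rho(y)\le-2\kappa r-2\gamma r^{1/3}+o(r^{1/3}).
\end{equation}
In the same way, for every $\delta>0$ there is $\gamma'>\gamma$ such that
\begin{equation}\label{eq.radial}
\int_{||X|/L(r)-1|>\delta}\psi(X,y)^2\,dX\le C\exp(-2\kappa r-2\gamma'r^{1/3}).
\end{equation}
If $\Lambda=0$, then \eqref{eq.upper} follows from \eqref{eq.linear} by letting $p\to0$.

We turn to the matching lower bound.

\begin{lemma}\label{lem.lower}
Uniformly in the direction of $y$,
\[
\sup_X\ln\psi(X,y)\ge-\kappa r-\gamma r^{1/3}-o(r^{1/3}).
\]
If the ion is bound, the same bound holds for $\ln\psi(0,y)$.
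\end{lemma}

\begin{proof}
Suppose first that the ion is not bound, and fix $\Lambda'>\Lambda$. Choose a ground channel $a$ of the ion and a unit vector $Y\in\X_a$ such that $U_a(Y)\le\Lambda'$ and different clusters occupy different points. Let $K$ be a large constant depending on $Y$. Fix $\delta>0$, and put
\[
\ell:=\delta r^{1/3},\qquad T:=(r-K^2\ell)/\kappa .
\]
Let $R(s)$, $0\le s\le T$, be the increasing solution of $R''=-\Lambda'/R^2$ with $R(0)=0$ and $R'(T)=0$. The explicit solution of this Kepler problem gives $R(s)\asymp s^{2/3}$, uniformly in $T$, and
\begin{equation}\label{eq.action}
\int_0^T\Big(\frac12R'^2+\frac{\Lambda'}R\Big)ds=\frac32(\pi\Lambda')^{2/3}T^{1/3}.
\end{equation}

Decompose $z$ orthogonally into the internal coordinates $X^I\in\X_I$, $I\in a$, and $\zeta\in\X_a\times\R^3$. Let $\nu=\dim\X_a+3$. Let $j$ be a smooth, real, radial, $L^2$-normalized function of $\zeta$ supported in the unit ball. Define
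\[
\zeta_s:=\Big((R(s)+K\ell)Y,\ (K^2\ell+\kappa s)\frac yr\Big),\qquad w(s):=(1+\min\{s,T-s\})^{1/2},
\]
\[
\eta_s(z):=w(s)^{-\nu/2}j\Big(\frac{\zeta-\zeta_s}{w(s)}\Big)\prod_{I\in a}\phi_{I,\ell}(X^I).
\]

As $r\to\infty$ we have $w=o(R+\ell)$ and $R=o(s+\ell)$, uniformly in $s$. On the support of $\eta_s$, particles of the ion in different clusters are therefore at distance at least $c(R+K\ell)$, and particle $N$ is at distance at least $c(s+\ell)$ from all others. By \eqref{eq.cutoff} and $E_a=E_{N-1}$,
\begin{equation}\label{eq.energy}
\begin{split}
e(s)&:=\langle\eta_s,(H_N-E_N)\eta_s\rangle\\
&\le\epsilon_N+\frac{\Lambda'}{R}+o(\ell^{-2})+C\Big(\frac1{w^2}+\frac{\ell+w}{(R+\ell)^2}+\frac1{s+\ell}\Big).
\end{split}
\end{equation}
The integral over $[0,T]$ of the last two terms is $o(r^{1/3})+O(r^{1/6})$.

Let $J(s):=\int\eta_s^2\ln\psi$. The density $\eta_s^2$ is transported by the vector field $\mathbf b_s=\zeta_s'+(w'/w)(\zeta-\zeta_s)$, whose divergence is $\nu w'/w$. Hence
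\[
J'=\int\eta_s^2\,\mathbf b_s\cdot\nabla\ln\psi
=\int\eta_s\mathbf b_s\cdot(\eta_s\nabla\ln\psi-\nabla\eta_s)-\frac\nu2\frac{w'}w .
\]
Identity \eqref{eq.gs} with $g=\eta_s/\psi$ says that $\frac12\|\eta_s\nabla\ln\psi-\nabla\eta_s\|^2=e(s)$. Since $j$ is radial, $\|\eta_s\mathbf b_s\|^2=\kappa^2+R'^2+O(w^{-2})$. It follows that
\[
J'\ge-\frac12(\kappa^2+R'^2)-e(s)-\frac C{w^2}-\frac\nu2\frac{w'}w .
\]
We integrate this, using $w(0)=w(T)=1$, \eqref{eq.action}, and \eqref{eq.energy}:
\[
J(T)-J(0)\ge-\kappa^2T-\frac32(\pi\Lambda')^{2/3}T^{1/3}-o(r^{1/3}).
\]
By \eqref{eq.Harnack}, $J(0)\ge-C\ell$ and $\ln\psi(\zeta_T)\ge J(T)-C\ell$, with $C$ independent of $\delta$. The second component of $\zeta_T$ is $y$, and $T\le t$. Letting $\delta\to0$ and then $\Lambda'\to\Lambda$ proves the first assertion.

If the ion is bound, use the same argument with the trivial partition, $Y=0$, and $R=0$. There is then no interaction between clusters of the ion in \eqref{eq.energy}, and $\zeta_T=(0,y)$.
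\end{proof}

Since $\psi\le C\sqrt\rho$, Lemma~\ref{lem.lower} and \eqref{eq.upper} prove Theorem~\ref{thm.main}(i).

For the remaining parts, let $W:=\sum_{i<N}V_{iN}-Q/r$ and $\LL:=-\frac12\Delta_y+\epsilon_N+Q/r$. The Schr\"odinger equation becomes
\begin{equation}\label{eq.reduced}
(\LL+A)\psi=-W\psi .
\end{equation}
For $|X|\le K_pr^{2/3}$ we have $|W|\le C_pr^{-4/3}$. Thus \eqref{eq.tail} gives, for every $p>0$ and large $r$,
\begin{equation}\label{eq.W}
|W|\psi\le C_pr^{-4/3}\psi+\Theta_p,\qquad
\Theta_p:=|W|\,\mathbf 1_{\{|X|\ge r^{2/3}\}}\,e^{-\kappa r-p|X|r^{-1/3}} .
\end{equation}
The integral of $W^2$ over a unit ball of $\X$ is bounded, uniformly in the ball and in large $y$. Therefore $\|\Theta_p(\cdot,y)\|_2\le r^Ce^{-\kappa r-pr^{1/3}}$. Taking $p>\gamma$ and using part (i), we find
\begin{equation}\label{eq.Wnorm}
\|W\psi(\cdot,y)\|_2\le Cr^{-4/3}\sqrt{\rho(y)} .
\end{equation}

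Let $\HH=L^2(\X\times\Sp)$. Define $\Psi(r)\in\HH$ by $\Psi(r)(X,\omega)=r\psi(X,r\omega)$, and put
\[
n(r):=\|\Psi(r)\|=r\sqrt{\widetilde\rho(r)},\qquad B(r):=(\kappa^2+2A-r^{-2}\Delta_{\Sp})^{1/2}.
\]
Let $\alpha:=\langle\Psi,B\Psi\rangle/n^2$ and $\sigma:=\|(B-\alpha)\Psi\|/n$ be the mean and the standard deviation of $B$ in the state $\Psi/n$.

\begin{lemma}\label{lem.freq}
As $r\to\infty$,
\[
\|\Psi'+B\Psi\|\le\frac{Cn}r,\qquad \alpha=\kappa+\frac\gamma3r^{-2/3}+o(r^{-2/3}),\qquad\sigma^2=o(r^{-2/3}).
\]
\end{lemma}

\begin{proof}
Since $\psi\in H^2$, the functions $\Psi''$, $B\Psi'$, and $B^2\Psi$ are locally square integrable in $r$. This justifies the differentiations below. The operators $B(r)$ commute with each other, $B\ge\kappa$, and $0\le-B'\le B/r$. By \eqref{eq.reduced} and \eqref{eq.Wnorm},
\[
\Psi''=B^2\Psi+G,\qquad\|G\|\le Cn/r .
\]
Differentiating $n^2$ twice gives
\begin{equation}\label{eq.nsecond}
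nn''=\|B\Psi\|^2+\langle\Psi,G\rangle+\big(\|\Psi'\|^2-n'^2\big).
\end{equation}
The last bracket is the squared norm of the component of $\Psi'$ orthogonal to $\Psi$. Hence $n$ is convex for large $r$, and it is nonincreasing because it tends to $0$. Moreover, \eqref{eq.gs} with a cutoff in $|y|$, together with \eqref{eq.Harnack}, yields $\int_r^{r+1}\|B\Psi\|^2\le Cn(r)^2$.

Put $D=\Psi'+B\Psi$. Then $D'=BD+G_1$ with $G_1=G+B'\Psi$, and
\begin{equation}\label{eq.G1}
\int_r^{r+1}\big(\|G_1\|^2+\|B'\Psi\|^2\big)\le\frac{Cn(r)^2}{r^2}.
\end{equation}
We have $\|D\|'\ge\kappa\|D\|-\|G_1\|$, and $\|D\|$ is square integrable at infinity. Therefore
\[
\|D(r)\|\le\int_r^\infty e^{-\kappa(s-r)}\|G_1(s)\|\,ds\le\frac{Cn(r)}r .
\]

From $\Psi'=-B\Psi+D$ we now obtain $n'/n=-\alpha+O(r^{-1})$ and
\[
\alpha'=\frac{2\langle\Psi',(B-\alpha)\Psi\rangle+\langle\Psi,B'\Psi\rangle}{n^2}\le-2\sigma^2+\frac{C\sigma}r\le-\sigma^2+\frac{C_1}{r^2}.
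\]
Thus $h:=\alpha-\kappa+C_1/r$ satisfies $h'\le-\sigma^2$. By part (i), $\int^rh=\gamma r^{1/3}+o(r^{1/3})$. Since $h$ is monotone, we may compare $h(r)$ with its averages over $[(1-\delta)r,r]$ and $[r,(1+\delta)r]$ and let $\delta\to0$. This gives $h=(\gamma/3+o(1))r^{-2/3}$, which is the second assertion. It also gives
\begin{equation}\label{eq.sigmaav}
\int_{r-1}^r\sigma^2\le h(r-1)-h(r)=o(r^{-2/3}).
\end{equation}

To remove the average, let $P=(B-\kappa)\Psi$. Then $\|P\|^2=(\sigma^2+(\alpha-\kappa)^2)n^2$ and $P'=-BP+(B-\kappa)D+B'\Psi$. Using $2\langle P,(B-\kappa)D\rangle\le\langle P,BP\rangle+\langle D,BD\rangle$ and the equation for $D$, we see that
\[
\big(\|P\|^2-\|D\|^2\big)'\le\|P\|^2+\|B'\Psi\|^2+\|D\|^2+\|G_1\|^2 .
\]
Integrate from $s$ to $r$ and average over $s\in[r-1,r]$. By \eqref{eq.G1} and \eqref{eq.sigmaav},
\[
\|P(r)\|^2\le2\int_{r-1}^r\|P\|^2+\frac{Cn(r)^2}{r^2}=o(r^{-2/3})\,n(r)^2 . \qedhere
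\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(ii) and (iii)]
By Lemma~\ref{lem.freq}, the last bracket in \eqref{eq.nsecond} is at most $(\sigma+C/r)^2n^2$. Also $\|B\Psi\|^2=(\alpha^2+\sigma^2)n^2$. Hence
\[
v=\frac{n''}{2n}-\frac{\kappa^2}2=\frac{\alpha^2-\kappa^2}2+O(\sigma^2+r^{-1})=\frac{\kappa\gamma}3r^{-2/3}+o(r^{-2/3}),
\]
which is (ii). Since $2A\le B^2-\kappa^2$, we also have
\begin{equation}\label{eq.ionenergy}
\frac{\langle\Psi,A\Psi\rangle}{n^2}\le\frac{\kappa\gamma}3r^{-2/3}+o(r^{-2/3}).
\end{equation}

Let $\Lambda>0$. The right-hand side of \eqref{eq.ionenergy} then equals $(\Lambda+o(1))/L(r)$. By \eqref{eq.radial} and part (i), $|X|/L(r)\to1$ in $\mu_r$-probability. Lemma~\ref{lem.Hardy} therefore implies
\[
\limsup_{r\to\infty}\int\theta(X/|X|)\,d\mu_r\le\Lambda
\]
for every continuous $\theta$ with $0<\theta<\U$.

Let $F$ be a closed subset of the unit sphere disjoint from $\M$. By lower semicontinuity there is a continuous function $k$ with $0\le k\le\U-\Lambda$ and $k>0$ on $F$. Take $\theta=(1-\delta)(\Lambda+k)$ and let $\delta\to0$. We conclude that $\mu_r\{X/|X|\in F\}\to0$, which proves (iii).
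\end{proof}

\begin{remark}\label{rem.fermions}
For clamped nuclei, \eqref{eq.upper} also holds for fermionic ground states with $E_N<E_{N-1}$, if all energies and $\Lambda$ are defined with the Pauli principle. The proof changes in three places. Lemma~\ref{lem.cone} follows from the isotropic bound $|\psi|\le C_\delta e^{-(1-\delta)\kappa|z|}$ of~\cite{DHSV}. The subsolution estimate~\cite{AS} replaces \eqref{eq.Harnack} in Lemma~\ref{lem.weight}. In Appendix~\ref{App}, the family of cones is taken invariant under permutations, so that each localized function is antisymmetric within its clusters. In particular, the second statement of \eqref{eq.standard} fails for the molecule of~\cite{DLN} also with spin-$\frac12$ electrons.
\end{remark}

\section{Proof of Theorem~\ref{thm.iff}}\label{sect.iff}

Suppose that $\psi(\cdot,y)/\sqrt{\rho(y)}$ converges in $L^2$. By \eqref{eq.ionenergy}, the expectation of $A$ in this state tends to $0$ along some sequence $|y_k|\to\infty$. The quadratic form of $A$ is lower semicontinuous, so the limit is a unit vector in $\ker A$. Thus the ion is bound.

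For the converse, assume that the ion is bound, and put
\[
u(y):=\langle\phi,\psi(\cdot,y)\rangle,\qquad g(r):=r^\beta e^{-\kappa r}.
\]
A direct calculation gives
\begin{equation}\label{eq.Lg}
\LL g=O(r^{-2})g,\qquad\LL(r^{-1/3}g)=-\Big(\frac\kappa3+o(1)\Big)r^{-4/3}g .
\end{equation}
Let $\Pi$ be a spectral projection of $A$ with $A\Pi\ge\lambda\Pi$, $\lambda\ge0$, and let $w_\Pi(y):=\|\Pi\psi(\cdot,y)\|_2$. The Hoffmann-Ostenhof inequality~\cite{HH}, \eqref{eq.reduced}, and \eqref{eq.Wnorm} imply
\begin{equation}\label{eq.wPi}
(\LL+\lambda)w_\Pi\le Cr^{-4/3}\sqrt\rho
\end{equation}
in the sense of distributions for large $r$, with $C$ independent of $\Pi$. All functions compared below are continuous and vanish at infinity, and all potentials are positive for large $r$. The maximum principle therefore applies.

\begin{lemma}\label{lem.twosided}
For large $r$ we have $cg\le u\le\sqrt\rho\le Cg$.
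\end{lemma}

\begin{proof}
By \eqref{eq.Harnack} and Lemma~\ref{lem.lower}, $u(y)\ge c\psi(0,y)\ge\exp(-\kappa r-o(r^{1/3}))$. Since $\phi>0$, equation \eqref{eq.reduced} and the bound \eqref{eq.W} with $p=1$ give
\[
|\LL u|\le\langle\phi,|W|\psi\rangle\le Cr^{-4/3}u+\|\Theta_1(\cdot,y)\|_2\le Cr^{-4/3}u .
\]
Taking $\Pi=1$ in \eqref{eq.wPi} gives $(\LL-Cr^{-4/3})\sqrt\rho\le0$. On the other hand, by \eqref{eq.Lg} there is $K$ such that, for large $r$,
\[
(\LL-Cr^{-4/3})\big[(1-Kr^{-1/3})g\big]\ge0\ge(\LL+Cr^{-4/3})\big[(1+Kr^{-1/3})g\big].
\]
The maximum principle yields the two outer inequalities. The middle one is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm.iff}]
The kernel of $A$ is spanned by $\phi$. For $\lambda>0$ we therefore have $\rho-u^2=w_1^2+w_2^2$, where $w_1$ and $w_2$ correspond to the projections $\mathbf 1_{[\lambda,\infty)}(A)$ and $\mathbf 1_{(0,\lambda)}(A)$. By Lemma~\ref{lem.twosided}, the right-hand side of \eqref{eq.wPi} is at most $Cr^{-4/3}g$.

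For large $r$ we have $(\LL+\lambda)(r^{-4/3}g)\ge\frac\lambda2r^{-4/3}g$. Hence $w_1\le C_\lambda r^{-4/3}g$.

Next, let $\delta:=\sup_{|y|=r_0}w_2/g\le C$. By \eqref{eq.Lg} and the maximum principle there is $K$, independent of $\lambda$ and of large $r_0$, such that
\[
w_2\le\big(\delta+K(r_0^{-1/3}-r^{-1/3})\big)g\qquad(r\ge r_0).
\]
For fixed $r_0$ the set $\{\psi(\cdot,y)\colon|y|=r_0\}$ is compact in $L^2$, and $\mathbf 1_{(0,\lambda)}(A)\to0$ strongly as $\lambda\to0$. Thus $\delta\to0$, and
\[
\limsup_{r\to\infty}\frac{\sqrt{\rho-u^2}}g\le Kr_0^{-1/3}.
\]
Since $r_0$ is arbitrary, $u/\sqrt\rho\to1$. This is equivalent to $\psi(\cdot,y)/\sqrt{\rho(y)}\to\phi$ in $L^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm.three}}\label{sect.three}

Here $\X=\R^3$ and $A=-\frac12\Delta+\Lambda/|X|$, with $\Lambda=e_0e_1(m_0m_1/(m_0+m_1))^{1/2}$. The density is radial, so it suffices to find the asymptotics of $n(r)=\|\Psi(r)\|$.

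Let $E=k^2/2>0$ and $R=|X|$. The regular radial Coulomb functions, normalized to $\delta(E-E')$, are $\varpi(E)f_l(E,R)$, where~\cite[Ch.~33]{DLMF}
\[
\varpi(E)^2=\frac{4\Lambda}{e^{2\pi\Lambda/k}-1},\qquad
f_l(E,R)=\frac{R(2R)^l}{(2l+1)!}\prod_{j=1}^l(j^2k^2+\Lambda^2)^{1/2}\sum_{i\ge0}a_iR^i .
\]
The coefficients are given by $a_{-1}=0$, $a_0=1$, and $i(i+2l+1)a_i=2\Lambda a_{i-1}-k^2a_{i-2}$. In particular, $f_l$ is continuous up to $E=0$, and $f_0(0,R)\ge R$.

The series is majorized termwise by $e^{kR}\sum_i(2\Lambda R)^i/(i!(i+1)!)$. Since $l^l/(2l)!\le1/l!$, the factor in front of it is at most $R(e^{4kR}+e^{2\sqrt{\Lambda R}})$. Hence $|f_l(E,R)|\le Ce^{C\sqrt R+CkR}$ uniformly in $l$.

For $F\in\HH$, let $F_\iota(R)$ with $\iota=(l,m,l',m')$ be its coefficients in the spherical harmonics of $X/R$ and $y/r$. Put $\widehat F_\iota(E)=\int_0^\infty f_l(E,R)F_\iota(R)R\,dR$. Writing $|\widehat F|$ for the $\ell^2$-norm in $\iota$, we have
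\begin{equation}\label{eq.transform}
\|F\|^2=\int_0^\infty\varpi(E)^2|\widehat F(E)|^2dE,\qquad
|\widehat F(E)|\le C\big\|e^{C\sqrt{|X|}+Ck|X|}F\big\|.
\end{equation}
Define
\[
n_0(r)^2:=r^{-2Q/\kappa}e^{-2\kappa r}\int_0^\infty\varpi(E)^2e^{-2Er/\kappa}\,dE .
\]
The substitution $E=r^{-2/3}x$ and Laplace's method give
\[
n_0(r)^2=(c+o(1))\,r^{-2Q/\kappa-5/6}e^{-2\kappa r-2\gamma r^{1/3}}.
\]
It remains to prove that $n/n_0$ has a limit in $(0,\infty)$.

Let $p$ be a large constant, fixed in Lemma~\ref{lem.source} below. Take $r_0$ so large that \eqref{eq.W} holds and $2|Q|/r+2C_pr^{-4/3}\le\frac34\kappa^2$ for $r\ge r_0$. On $\{r>r_0\}$ consider the operators
\[
\LL_\pm:=-\partial_r^2+B(r)^2+\frac{2Q}r\mp2C_pr^{-4/3}.
\]
Let $P_\pm$ and $S_\pm$ be the nonnegative $H^1$ solutions of
\[
\LL_\pm P_\pm=0,\quad P_\pm(r_0)=\Psi(r_0);\qquad\LL_\pm S_\pm=2r\Theta_p,\quad S_\pm(r_0)=0 .
\]
By \eqref{eq.reduced}, \eqref{eq.W}, and the maximum principle, $P_--S_-\le\Psi\le P_++S_+$ pointwise. Consequently
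\begin{equation}\label{eq.sandwich}
\|P_-(r)\|-\|S_-(r)\|\le n(r)\le\|P_+(r)\|+\|S_+(r)\| .
\end{equation}

In the representation \eqref{eq.transform}, $\LL_\pm$ acts as the ordinary differential operator
\[
-\partial_r^2+\kappa_E^2+\frac{l'(l'+1)}{r^2}+\frac{2Q}r\mp2C_pr^{-4/3},\qquad\kappa_E:=\sqrt{\kappa^2+2E}.
\]
Since $r^{-4/3}$ is integrable, this operator has a positive solution $g^\pm_{E,l'}=(1+o(1))r^{-Q/\kappa_E}e^{-\kappa_Er}$. For each $l'$ the solution is continuous in $E$, and the asymptotics is uniform for $0\le E\le1$. By comparison, $g^\pm_{E,l'}(r)/g^\pm_{E,l'}(s)$ is decreasing in $E$ and in $l'$ when $s\le r$. The Dirichlet Green function is bounded by $C$ times this ratio for $s\le r$, and by $C$ for $s\ge r$.

Let $E_r:=\kappa(\gamma+1)r^{-2/3}$. Since $rE_r^2\to0$, we have
\begin{equation}\label{eq.ratio}
\frac{g^\pm_{E,l'}(r)}{g^\pm_{E,l'}(s)}\le C\Big(\frac rs\Big)^{-Q/\kappa}\exp\Big(-\Big(\kappa+\frac{\min\{E,E_r\}}\kappa\Big)(r-s)\Big)
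\end{equation}
for $r_0\le s\le r$ and all $E,l'$. The constant does not depend on large $r_0$.

\begin{lemma}\label{lem.boundary}
The limits $c_\pm(r_0):=\lim_{r\to\infty}\|P_\pm(r)\|/n_0(r)$ exist and are finite. For large $r_0$,
\[
c_-(r_0)\ge e^{-(\gamma+1)r_0^{1/3}},\qquad c_+(r_0)=\big(1+O(r_0^{-1/3})\big)c_-(r_0).
\]
\end{lemma}

\begin{proof}
Let $F=\Psi(r_0)$. By \eqref{eq.ratio}, the energies $E>E_r$ contribute $o(n_0)$ to $\|P_\pm(r)\|$. They are also negligible in the definition of $n_0$. Since $F$ decays exponentially in $X$, dominated convergence gives $\widehat F(E)\to\widehat F(0)$ in $\ell^2$ as $E\to0$. For each $l'$, uniformly in $E\le E_r$,
\[
r^{Q/\kappa}e^{(\kappa+E/\kappa)r}\,\frac{g^\pm_{E,l'}(r)}{g^\pm_{E,l'}(r_0)}\to\frac1{g^\pm_{0,l'}(r_0)},
\]
and the left-hand side is bounded uniformly in $l'$ by \eqref{eq.ratio}. Hence the limits exist, and
\[
c_\pm(r_0)^2=\sum_\iota\frac{|\widehat F_\iota(0)|^2}{g^\pm_{0,l'}(r_0)^2}.
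\]

For the lower bound keep only $l=l'=0$. Since $f_0(0,R)\ge R$, this coefficient of $\widehat F(0)$ is at least $c\iint\psi(X,r_0\omega)\,dX\,d\omega$. Now use Lemma~\ref{lem.lower} and \eqref{eq.Harnack}.

Finally, the functions $q_\pm=-(\ln g^\pm_{0,l'})'$ are bounded and at least $\kappa/2$. Their Riccati equations give
\[
(q_--q_+)'=(q_-+q_+)(q_--q_+)-4C_pr^{-4/3}.
\]
Thus $0\le q_--q_+\le4C_p\kappa^{-1}r^{-4/3}$. Integrating from $r_0$ to infinity, we get $g^+_{0,l'}(r_0)/g^-_{0,l'}(r_0)=1+O(r_0^{-1/3})$, uniformly in $l'$.
\end{proof}

\begin{lemma}\label{lem.source}
If $p$ is large enough, then for all large $r_0$
\[
\limsup_{r\to\infty}\frac{\|S_\pm(r)\|}{n_0(r)}\le e^{-(\gamma+2)r_0^{1/3}}.
\]
\end{lemma}

\begin{proof}
Write $S_\pm(r)$ as an integral over $s$ of the Green function applied to $2s\Theta_p(s)$. Recall that $\|\Theta_p(s)\|\le s^Ce^{-\kappa s-ps^{1/3}}$, and let $p>\gamma+1$. The range $s\ge r$ then contributes $o(n_0)$. For $s\le r$ we have $E_rs/\kappa\le(\gamma+1)s^{1/3}$, so by \eqref{eq.ratio} the energies $E>E_r$ also contribute $o(n_0)$.

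Let $s\le r$ and $E\le E_r$. On the support of $\Theta_p(s)$, the exponent in \eqref{eq.transform} is at most $C_2|X|s^{-1/3}$, where $C_2$ does not depend on $p$. For $p>C_2$ this gives $|\widehat{\Theta_p(s)}(E)|\le s^Ce^{-\kappa s-(p-C_2)s^{1/3}}$. By \eqref{eq.ratio}, the contribution of this range is at most
\[
Cn_0(r)\int_{r_0}^\infty s^Ce^{-(p-C_2-\gamma-1)s^{1/3}}\,ds .
\]
It suffices to take $p=C_2+2\gamma+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.three}]
By \eqref{eq.sandwich} and the two lemmas, $\liminf n/n_0$ and $\limsup n/n_0$ are positive and finite. Their quotient is $1+O(r_0^{-1/3})$ for every large $r_0$. They are therefore equal.
\end{proof}

\appendix
\section{A Hardy-type inequality for unbound systems}\label{App}

We first justify the properties of ground channels stated in the introduction.

\begin{lemma}\label{lem.channel}
Every $S$ has a ground channel. In a ground channel, $e_Ie_{I'}\ge0$ for all clusters $I,I'$.
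\end{lemma}

\begin{proof}
If $S$ is not bound, then $E_S$ belongs to the essential spectrum. By the HVZ theorem, $E_S=E_I+E_{S\setminus I}$ for some nonempty proper subset $I$. Iterating gives a ground channel.

Suppose that $I,I'$ are bound and $e_Ie_{I'}<0$. Multiply $\phi_{I,\ell}\phi_{I',\ell}$ by a wave packet of width $\ell$ in the relative position, centered at distance $K\ell$. The energy of this state is at most
\[
E_I+E_{I'}+\frac1\ell\Big(\frac{e_Ie_{I'}}K+\frac C{K^2}\Big)+\frac C{\ell^2}.
\]
Taking first $K$ and then $\ell$ large shows that $E_{I\cup I'}<E_I+E_{I'}$. If $I,I'$ belonged to a ground channel $a$ of $S$, this would imply $E_S<E_a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.Hardy}]
We use induction on the number of particles in $S$; for one particle there is nothing to prove. Let $q$ be the quadratic form of $H_S-E_S$. We regard $\theta$ as a function of $X$, homogeneous of degree zero.

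\emph{Step 1.} We show that for every admissible $\theta$ there is $R_0$ such that
\begin{equation}\label{eq.exterior}
q(f)\ge\int\frac{\theta}{|X|}|f|^2\qquad\text{if }\mathrm{supp}\,f\subset\{|X|\ge R_0\}.
\end{equation}
Fix a unit vector $\omega$, and let $a$ be the partition of $S$ into groups of particles that coincide in $\omega$. It has at least two clusters. Let $f$ be supported in the cone $|X/|X|-\omega|<\delta$, with $\delta$ small, and sufficiently far from the origin. There the internal coordinates satisfy $|X^I|\le\delta|X|$, and
\[
q(f)\ge\sum_{I\in a}\langle f,(H_I-E_I)f\rangle+\int\Big(E_a-E_S+\frac{U_a(\omega)-C_\omega\delta}{|X|}\Big)|f|^2 .
\]
There are three cases.
\begin{itemize}
\item If $E_a>E_S$, this positive constant dominates every multiple of $1/|X|$ at large distance.
\item Suppose $E_a=E_S$ and $\Lambda_I>0$ for some $I\in a$. By induction, $H_I-E_I\ge c/(|X^I|+b)$. Far out in the cone this is at least $c/(2\delta|X|)$, with $c$ independent of $\delta$.
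\item Suppose $E_a=E_S$ and $\Lambda_I=0$ for all $I\in a$. Then each $I$ has a ground channel with at most one charged cluster. Their union is a ground channel $a'$ of $S$, with $\omega\in\X_{a'}$ and $U_{a'}(\omega)=U_a(\omega)$. Hence $U_a(\omega)\ge\U_S(\omega)>\theta(\omega)$.
\end{itemize}
In each case there are $\delta>0$ and $c_\omega>0$ such that $q(f)\ge\int(\theta+c_\omega)|X|^{-1}|f|^2$ far out in the cone. Finitely many such cones cover all directions. The IMS formula, with a partition of unity homogeneous of degree zero, has an error $O(|X|^{-2})$. This proves \eqref{eq.exterior}.

For $R\ge R_0$ choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/R$, such that $\chi_2=0$ for $|X|\le R$ and $\chi_2=1$ for $|X|\ge2R$. Then
\begin{equation}\label{eq.IMS}
q(f)\ge q(\chi_1f)+\int\frac\theta{|X|}|\chi_2f|^2-\frac C{R^2}\int_{|X|\le2R}|f|^2 .
\end{equation}

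\emph{Step 2.} We show that
\begin{equation}\label{eq.weakHardy}
q(f)\ge c\int\frac{|f|^2}{1+|X|}.
\end{equation}
Otherwise there are real $f_n$ with $q(f_n)\to0$ and $\int f_n^2/(1+|X|)=1$. By \eqref{eq.IMS}, the sequence is bounded in $H^1_{\rm loc}$, and $\int_{|X|\le2R_0}f_n^2$ is bounded away from zero for large $n$. A subsequence converges weakly in $H^1_{\rm loc}$ to some $f\ne0$ with $\int f^2/(1+|X|)\le1$. Since $q\ge0$, the Cauchy--Schwarz inequality for $q$ shows that $(H_S-E_S)f=0$ in the sense of distributions.

Let $g_n=\min\{(|X|-R_0)_+,n\}$. We apply the identity $q(gf)=\frac12\int|\nabla g|^2f^2$ to the product $g$ of $g_n$ and a cutoff at radius $R$. The gradient of the cutoff contributes $O(n^2/R)$, which vanishes as $R\to\infty$. By \eqref{eq.exterior},
\[
c\int\frac{g_n^2}{|X|}f^2\le\frac12\int_{|X|\le R_0+n}f^2 .
\]
Choose $R_1>R_0$ such that $c(|X|-R_0)^2\ge|X|$ for $|X|\ge R_1$. Then
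\[
\int_{R_1\le|X|\le R_0+n}f^2\le\int_{|X|\le R_1}f^2\qquad\text{for all }n .
\]
Thus $f\in L^2$, and $S$ is bound. This contradicts $\Lambda_S>0$.

\emph{Step 3.} By lower semicontinuity of $\U_S$, there is $\delta>0$ with $\theta/(1-\delta)<\U_S$. Apply \eqref{eq.IMS} to this function, multiply by $1-\delta$, and add $\delta$ times \eqref{eq.weakHardy}. We obtain
\[
q(f)\ge\int_{|X|\ge2R}\frac\theta{|X|}|f|^2+\Big(c\delta-\frac CR\Big)\int\frac{|f|^2}{1+|X|}.
\]
Fix $R$ so that the last coefficient is positive. The assertion then holds for all sufficiently large $b$.
\end{proof}

\end{document}
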